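\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\lra}{\leftrightarrow}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\bx}{{\bf x}}

\title{Constant Error for the $P$-Machine\\ by a Second Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cooper and Spencer that Propp's $P$-machine on $\Z^d$ stays within a constant of the expected outcome of a random walk. The proof consists of one telescoping sum and one variance computation. It treats all dimensions at once and gives the explicit bound $15d^2$. We also use the method to prove the second of Cooper and Spencer's three conjectures.
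\end{abstract}

Put a finite pile of chips, possibly empty, on each vertex of $\Z^d$ whose coordinate sum is even. Give every vertex a ``rotor,'' which points along one of the $2d$ lattice directions and runs through them in a fixed cyclic order. In one unit of time, every vertex deals out the pile it holds: each chip goes to the neighbor indicated by the rotor, and the rotor advances one position after each chip. This is Jim Propp's $P$-machine.

We could instead let each chip perform a simple random walk. Cooper and Spencer \cite{CS} proved that, at any vertex and any time, the number of chips in the machine differs from the expected number of random walkers by less than a constant depending on $d$ alone. For example, the bound below shows that in $\Z^3$ the two never differ by as much as $135$, whatever the piles and the initial rotor positions.

The proof in \cite{CS} writes the error as a sum of contributions from the individual vertices and estimates each one. For $d=1$ it uses exact formulas. For $d\geq 2$ it handles short times by a large deviation bound and long times by a local central limit theorem for differences, and then counts the local extrema of a difference of two Gaussians. Later work also rests on counting extrema. This is how the best constants were found, about $2.29$ for $d=1$ \cite{CDST} and about $7.8$ for $d=2$ \cite{DF}, and how Friedrich, Gairing and Sauerwald \cite{FGS}, again with a local limit theorem, proved an analogue on tori.

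Here we sum over space first and over time last. No individual transition probability then has to be computed or estimated. The main observation is that \emph{a walk of $t$ steps, conditioned on two specified steps cancelling, is a walk of $t-2$ steps}. This turns the quantity we need into an expectation involving three marked steps of a single walk. Any three steps will do, and averaging over the choice produces the required cancellation.

\section{The Proof}

Our notation is close to that of \cite{CS}. The directions are $\be_0,\ldots,\be_{2d-1}$, and $S_t(\bw)$ is the probability that $t$ independent, uniformly chosen directions have sum $\bw$. We write $\bw\lra t$ when the coordinate sum of $\bw$ is congruent to $t$ modulo $2$. Thus $S_t(\bw)=0$ unless $\bw\lra t$.

The machine runs for $n$ steps, and $\chi_t(\bx)$ is the number of chips at $\bx$ when $t$ steps \emph{remain}. The initial configuration $\chi_n$ is even (odd) if every occupied vertex has even (odd) coordinate sum. It may have infinite support. Put
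$$
W_t(\bv,\chi)=\sum_{\bw\in\Z^d}\chi(\bv-\bw)S_t(\bw).
$$
The machine finishes with $W_0(\bv,\chi_0)=\chi_0(\bv)$ chips at $\bv$, while the random walk finishes with $W_n(\bv,\chi_n)$ on average.

\begin{theorem}\label{main}
Let $d\geq 1$. For every $n$, every even or odd initial configuration $\chi_n$, every initial setting of the rotors, and every $\bv\in\Z^d$,
$$
|W_0(\bv,\chi_0)-W_n(\bv,\chi_n)|<15d^2 .
$$
\end{theorem}

\begin{proof}
Write positions in the form $\bv-\bw$. At the start, $\bw$ has the same parity for all chips. If this is not the parity of $n$, then no chip can finish at $\bv$ and both terms are zero. So we may assume that a chip at $\bv-\bw$ with $t$ steps remaining always has $\bw\lra t$.

Give such a chip the weight $S_t(\bw)$, so that the total weight is $W_t(\bv,\chi_t)$. Only the finitely many chips starting within $n$ steps of $\bv$ ever have nonzero weight. If the chip now moves in direction $\be_j$, its weight changes by
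$$
T^j(\bw,t)=S_{t-1}(\bw-\be_j)-S_t(\bw).
$$
Let $\Delta_{\bw}$ be the sum of these changes over all moves out of $\bv-\bw$. Then
\begin{equation}\label{total}
W_0(\bv,\chi_0)-W_n(\bv,\chi_n)=\sum_{\bw}\Delta_{\bw}.
\end{equation}
Set $T^j(\bw,t)=0$ for $t\leq 0$, and define
$$
D^j(\bw,t)=T^j(\bw,t)-T^j(\bw,t-2).
$$
Conditioning on the first step of the walk gives $\sum_j T^j(\bw,t)=0$. Hence also $\sum_j D^j(\bw,t)=0$.

\subsection{The Rotors}

\begin{claim}\label{rotors}
For every $\bw$, \ $\displaystyle |\Delta_{\bw}|\leq\frac12\sum_{u=1}^n\sum_{j=0}^{2d-1}|D^j(\bw,u)|$.
\end{claim}

Consider a move out of $\bv-\bw$ in direction $\be_j$ with $t$ steps remaining. Since $\bw\lra t$, we have $T^j(\bw,t-1)=0$, so the change in weight is
$$
T^j(\bw,t)=T^j(\bw,t)+T^j(\bw,t-1)=\sum_{u=1}^t D^j(\bw,u).
$$
Adding over all moves out of $\bv-\bw$ gives
$$
\Delta_{\bw}=\sum_{u=1}^n\sum_{j=0}^{2d-1}N^j(\bw,u)\,D^j(\bw,u),
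$$
where $N^j(\bw,u)$ counts those made in direction $\be_j$ with at least $u$ steps remaining. Fix $u$. The rotor serves the directions in turn, so the $2d$ counts $N^j(\bw,u)$ differ by at most one, and all lie within $1/2$ of a common number. Because $\sum_j D^j(\bw,u)=0$, we may subtract that number from each of them without changing the sum. Claim \ref{rotors} follows.

\subsection{The Walk}

\begin{claim}\label{walk}
For every $j$ and every $t\geq 3$, \ $\displaystyle \sum_{\bw}|D^j(\bw,t)|\leq(2d-1)\binom{t}{3}^{-1/2}$.
\end{claim}

Let $\xi_1,\ldots,\xi_t$ be independent, uniformly chosen directions, with sum $X$. Given indices $a<b<c$, let $A$ be the event $\xi_a=\be_j$ and let $B$ be the event $\xi_b+\xi_c=0$. These events are independent, and each has probability $1/(2d)$. Conditioned on $A$, on $B$, and on $A\cap B$, the probability that $X=\bw$ is respectively
$$
S_{t-1}(\bw-\be_j),\qquad S_{t-2}(\bw),\qquad S_{t-3}(\bw-\be_j).
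$$
Set
$$
H_{abc}=(2d\,\one_A-1)(1-2d\,\one_B).
$$
Multiplying out, we find
\begin{align}
\E[H_{abc}\one_{X=\bw}]
&=S_{t-1}(\bw-\be_j)-S_t(\bw)-S_{t-3}(\bw-\be_j)+S_{t-2}(\bw)\nonumber\\
&=D^j(\bw,t).\label{key}
\end{align}

The two factors of $H_{abc}$ are independent and each has second moment $2d-1$, so $\E[H_{abc}^2]=(2d-1)^2$. Moreover, $H_{abc}$ averages to zero over any one of $\xi_a,\xi_b,\xi_c$ when all other steps are held fixed. Indeed, exactly one of the $2d$ values of that step makes the corresponding event, $A$ or $B$, occur. Given two different triples, we can average first over a step that belongs to only one of them, and so $\E[H_{abc}H_{a'b'c'}]=0$.

The mean $H$ of all $\binom t3$ variables $H_{abc}$ therefore has $\E[H^2]=(2d-1)^2/\binom t3$. Since (\ref{key}) holds for every triple, it holds with $H$ in place of $H_{abc}$. Thus
$$
\sum_{\bw}|D^j(\bw,t)|=\sum_{\bw}\big|\E[H\one_{X=\bw}]\big|\leq\E|H|\leq\sqrt{\E[H^2]},
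$$
which is Claim \ref{walk}.

\medskip

For $t=1,2$, the function $D^j(\cdot,t)=T^j(\cdot,t)$ is a difference of two probability distributions, so $\sum_{\bw}|D^j(\bw,t)|\leq 2$. Summing Claim \ref{rotors} over $\bw$ and applying Claim \ref{walk}, we obtain
$$
\sum_{\bw}|\Delta_{\bw}|\leq d\left(4+(2d-1)\sum_{t\geq 3}\binom t3^{-1/2}\right).
$$
As $\binom t3\geq(t-2)^3/6$, the series is at most $\sqrt6\sum_{k\geq1}k^{-3/2}\leq3\sqrt6<15/2$. The right side is then less than $15d^2$, and (\ref{total}) gives the theorem.
\end{proof}

The proof allows each vertex its own cyclic order. It also applies unchanged to any connected bipartite Cayley graph of an abelian group, of finite degree, with the degree in place of $2d$. Commutativity enters in (\ref{key}), where the marked steps may sit anywhere in the walk. It cannot simply be dropped, since on regular trees of degree at least three the error is unbounded \cite{CDFS}.

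\section{Conjectures}

For $d\geq2$, Cooper and Spencer bounded the contribution of a single vertex by $O(|\bw|^{-(d+1)}\ln^{d-1}|\bw|)$, where $|\cdot|$ is the Euclidean norm. Conjecture 2 of \cite{CS} asserts that the logarithm can be removed. Theorem \ref{main} needed no bound of this kind, but identity (\ref{key}) supplies one quickly.

\begin{theorem}\label{pointwise}
For $\bw\neq 0$ we have $|\Delta_{\bw}|=O(|\bw|^{-(d+1)})$, with an implied constant depending only on $d$.
\end{theorem}

\begin{proof}
Here we quote the standard Gaussian upper bound (see \cite{HS}): there are $K,\kappa>0$, depending only on $d$, such that
\begin{equation}\label{gauss}
S_t(\bx)\leq Kt^{-d/2}e^{-\kappa|\bx|^2/t}\qquad\text{for all } t\geq1,\ \bx\in\Z^d.
\end{equation}
We already know that $|\Delta_{\bw}|<15d^2$, so assume $|\bw|\geq6$. Then $D^j(\bw,t)=0$ for $t<6$.

For $t\geq6$, put $m=\lfloor t/2\rfloor$ and $X'=\xi_1+\cdots+\xi_m$, and let $H'$ be the mean of the $H_{abc}$ with $a<b<c\leq m$. Conditioning on the first $m$ steps in (\ref{key}) gives
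$$
D^j(\bw,t)=\E[H'\,S_{t-m}(\bw-X')].
$$
Now $\E[(H')^2]=(2d-1)^2/\binom m3$ and $\E[S_{t-m}(\bw-X')]=S_t(\bw)$. By the Cauchy--Schwarz inequality,
$$
D^j(\bw,t)^2\leq(2d-1)^2\binom m3^{-1}S_t(\bw)\,\max_{\bx}S_{t-m}(\bx),
$$
and (\ref{gauss}) yields
$$
|D^j(\bw,t)|=O\big(t^{-(d+3)/2}e^{-\kappa|\bw|^2/(2t)}\big).
$$
Insert this in Claim \ref{rotors}. Each term with $t\leq|\bw|^2$ is $O(|\bw|^{-(d+3)})$, because $y^{(d+3)/2}e^{-\kappa y/2}$ is bounded for $y>0$. Each term with $t>|\bw|^2$ is $O(t^{-(d+3)/2})$. Both ranges sum to $O(|\bw|^{-(d+1)})$.
\end{proof}

Conjectures 1 and 3 of \cite{CS} concern sign changes and unimodality in time. Our argument bypasses these questions and does not decide them.

\section{Acknowledgements}

The constant-error theorem, the weights, and the decomposition (\ref{total}) are due to Cooper and Spencer \cite{CS}. Claim \ref{rotors} is summation by parts. That device is used in this setting in \cite{CDFS} and \cite{FGS}, where it is combined with unimodality or a count of extrema.

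The order $t^{-3/2}$ in Claim \ref{walk} is the familiar one for third differences of the distribution of a random walk. The closest argument we know is that of R\"ollin and Ross \cite{RR}, who bound the $\ell^1$ norms of first and second differences of distributions on $\Z$ by means of exchangeable pairs and variances, and reach higher differences by convolution. The evaluation of $\E[H^2]$ is Hoeffding's variance computation \cite{H} in the case of a degenerate $U$-statistic. A one-dimensional, first-order relative of (\ref{key}) is the formula $T^j(w,t)=\pm(w/t)S_t(w)$ used in \cite{CDST}. To our knowledge, what is new is the identity (\ref{key}) and its use in place of both the local limit theorem and the counting of extrema.

\end{document}
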